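\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\newtheorem{iproblem}[itheorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\lto}{\longrightarrow}
\newcommand{\tX}{\widetilde X}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}
\title[Continuity of slices of Green currents]{Continuity of Slices of Green Currents and a Dynamical B\'ezout Theorem}
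\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\PP^k$ with Green current $T$, and let $V$ be a subvariety of codimension $p$. We ask whether the equidistribution of $f^{-n}(V)$ towards $T^p$ survives slicing by a second subvariety $X$. We prove that it does, for every $X$ and along a set of times of density one, in two situations: when $f$ is very general and $V$ is arbitrary, and when $f$ is arbitrary and $V$ is transverse to the periodic subvarieties. In the second situation exceptional times do occur. The main tool is a bound for the excess intersections of a positive closed current which is uniform over equations of all degrees.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f$ be a holomorphic endomorphism of $\PP^k$ of algebraic degree $d\geq2$, let $\omega$ be the Fubini--Study form, and let $T=\lim d^{-n}(f^n)^*\omega$ be the Green current. Subvarieties are irreducible, and a subvariety $A$ is \emph{periodic} if $f^n(A)=A$ for some $n\geq1$. Consider a subvariety $V$ of codimension $p$, with $1\leq p\leq k-1$. Dinh and Sibony conjectured in \cite{DS08} that
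\begin{equation}\label{eq:DS}
d^{-pn}(f^n)^*[V]\lto \deg(V)\,T^p
\end{equation}
as soon as $V$ meets the components of all totally invariant algebraic sets properly. Hypersurfaces were treated in \cite{FJ,DS08}, and a dense Zariski open set of maps in \cite{DS09}. The full conjecture was recently proved in \cite{Eq26}.

Since $T$ has continuous potentials, the slice $T^p\wedge[X]$ is defined for every subvariety $X$ with $\dim X\geq p$. Weak convergence gives no control of slices, however, and the intersection $f^{-n}(V)\cap X$ need not even be proper. We denote by $(f^n)^*[V]\bullet[X]$ the sum of its components of the expected dimension, with their intersection multiplicities.

\begin{iproblem}\label{prob}
Find conditions under which
\begin{equation}\label{eq:main}
d^{-pn}\,(f^n)^*[V]\bullet[X]\lto\deg(V)\,T^p\wedge[X].
\end{equation}
\end{iproblem}

When $\dim X=p$, this asks for two things: that the isolated points of $f^{-n}(V)\cap X$ asymptotically exhaust the B\'ezout number, and that they equidistribute.

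For power maps the limits are tropical currents \cite{Bab}. Babaee and Dinh \cite{BD} proved the continuity of slices in that setting, when the supports converge and $X$ is a translated subtorus whose tropicalisation is transverse to the limit. They asked for a generalisation to other dynamical systems; see also \cite{BDG} for related upper bounds. For a fixed $X$, the method of Russakovskii and Shiffman \cite{RS} gives \eqref{eq:main} for linear subspaces $V$ outside a pluripolar set. That set depends on $X$, so the method says nothing about a given pair $(V,X)$.

Our first result applies to all pairs. Let $\kappa_m$ be the largest local topological degree of $f^m$ at a point of $\PP^k$.

\begin{itheorem}[See Section \ref{sec:A}]\label{thm:A}
Assume that $\kappa_m<d^m$ for some $m$, and that $f$ has no periodic subvariety $A$ with $p\leq\dim A<k$. Then for \emph{every} subvariety $V$ of codimension $p$ and \emph{every} subvariety $X$ with $\dim X\geq p$, the convergence \eqref{eq:main} holds as $n\to\infty$ outside a set of density zero.
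\end{itheorem}

The first assumption holds on a dense Zariski open set of maps \cite[\S5.4]{DS09}, and the second holds for very general maps by a theorem of Fakhruddin \cite{Fak14}.

For an arbitrary $f$ some condition on $V$ is needed, as one sees by taking $X$ invariant and contained in $V$. We call $V$ \emph{dynamically transverse} if it is smooth and, for every periodic subvariety $A$, including $\PP^k$ and the periodic points,
\begin{itemize}
\item $V\cap A$ is empty or has dimension $\dim A-p$;
\item the map $f^m:A_{\rm reg}\to\PP^k$ is transverse to $V$ for every $m\geq0$.
\end{itemize}
Periodic points are Zariski dense in each periodic subvariety \cite{Fak03}. Periodic subvarieties are therefore defined over the algebraic closure of the field generated by the coefficients of $f$, and there are countably many of them. By Kleiman's theorem, a very general translate of any smooth $V$ is dynamically transverse.

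\begin{itheorem}[See Section \ref{sec:B}]\label{thm:B}
Let $f$ be arbitrary, and let $V$ be dynamically transverse. Then for \emph{every} subvariety $X$ with $\dim X\geq p$, the convergence \eqref{eq:main} holds as $n\to\infty$ outside a set of density zero.
\end{itheorem}

For the power map, $T^p$ is the tropical current of the standard tropical linear space, and Theorem \ref{thm:B} allows slicing by any subvariety, with no condition on its tropicalisation. Example \ref{ex} shows that the exceptional set of times cannot be removed from Theorem \ref{thm:B}. We do not know whether it can be removed from Theorem \ref{thm:A}.

We prove both theorems by pushing $X$ forward. The Ces\`aro limits $\tau$ of the currents $d^{-pn}(f^n)_*[X]$ satisfy $f_*\tau=d^p\tau$. We show that such currents have no excess intersections; in the language of Definition \ref{def:miss}, they \emph{miss} the subvarieties that they are not expected to meet. For instance:

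\begin{itheorem}[See Theorem \ref{thm:inv}]\label{thm:C}
Let $f$ be as in Theorem \ref{thm:A}. Every positive closed current $\tau$ of bidimension $(p,p)$ with $f_*\tau=d^p\tau$ misses all algebraic sets of codimension greater than $p$. In particular, all its Lelong numbers vanish.
\end{itheorem}

The key is Theorem \ref{thm:aux}, which involves no dynamics. As in Siegel's lemma, imposing a vanishing of relative order $\theta$ along a set of codimension $p+1$ costs a volume $O(\theta^{p+1})$. A current of dimension $p$ with an excess along that set loses a mass of order $\theta^p$, which is much larger. We apply this comparison first to $\tau$, and then to its lift to a Grassmann bundle, in order to rule out tangencies.

Several other ingredients are borrowed. Measuring an excess by a loss of mass is in the spirit of Demailly's self-intersection inequalities \cite{Dem92} and of the density theory of Dinh and Sibony \cite{DS18}. Lifting currents to a Grassmann bundle to control tangencies is an idea from \cite{DS16}. We conclude with the inverse branch method of Briend and Duval \cite{BrD}, combined with the Sibony--Wong theorem as in \cite{DS10}.

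\section{Tools for Excess Intersections of Currents}

\subsection{Conventions}
In this section $S$ is a positive closed current of bidimension $(p,p)$ on a projective space, and $\|S\|=\int S\wedge\omega^p$. We denote by $\max$ a smooth regularised maximum, equal to the usual one when its arguments differ by more than $1$. A \emph{system} $\sigma$ of degree $\delta$ is a finite tuple of homogeneous polynomials of degree $\delta$, and $|\sigma|$ is its pointwise Fubini--Study norm. For an algebraic set $Y$ we put
$$Y(t):=\{x:\dist(x,Y)\leq e^{-t}\}.$$
We freely use the \L ojasiewicz inequalities. A semialgebraic function which is locally bounded off $Y$ is $O(\dist(\cdot,Y)^{-K})$ for some $K$. Moreover, $Y(t)\cap Y'(t)\subset(Y\cap Y')(st)$ for some $s>0$ and all large $t$.

We say that $S$ is \emph{generic} on a subvariety $A$ if it is carried by $A$ and has no mass on any proper subvariety of $A$. By the Skoda--El Mir theorem and induction on dimension, every $S$ is uniquely a countable sum of non-zero currents which are generic on distinct subvarieties. We call these the \emph{pieces} of $S$. A \emph{model} of $A$ is a birational morphism $\psi:M\to A$ with $M$ smooth and projective. A generic current on $A$ lifts to a generic positive closed current $S_M$ on $M$. Indeed, off the exceptional locus, $M$ has a K\"ahler form $C\omega+dd^cu$ where $u$ has analytic singularities, and truncating $u$ shows that the lift has finite mass. We often omit $\psi^*$ from the notation.

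\subsection{Missing an algebraic set}
\begin{definition}\label{def:miss}
For an algebraic set $Y$, let
$$\lambda(S,Y):=\sup_{C>0}\ \limsup_{t\to\infty}\ \sup_\phi\int_{Y(t)}(C\omega+dd^c\phi)^p\wedge S,$$
where $\phi$ runs over the smooth $C\omega$-psh functions with $\osc\phi\leq t$. We say that $S$ \emph{misses} $Y$ if $\lambda(S,Y)=0$.
\end{definition}

By scaling, replacing $Y(t)$ by $Y(st)$ multiplies this quantity by $s^{-p}$. The missed sets are stable under finite unions and under passing to subsets. If each piece of $S$, generic on $A$ say, misses $Y\cap A$, then $S$ misses $Y$. Taking $\phi=\max(\log|z|,-t)$, we see that the Lelong number vanishes at a missed point.

\begin{lemma}\label{lem:hor}
Assume that $S$ misses $Y\cap H$ for almost every hyperplane $H$. Let $\phi_t$ be smooth $C\omega$-psh functions with $\osc\phi_t=O(t)$. Then for every $s>0$,
$$\int_{Y(st)}\omega\wedge(C\omega+dd^c\phi_t)^{p-1}\wedge S\lto0.$$
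\end{lemma}
\begin{proof}
By unitary invariance, $\omega$ is the average of $\omega+dd^c\max(\log|\ell|,-t)$ over the unit linear forms $\ell$. This form is supported in $H(t/2)$, where $H=\{\ell=0\}$. The corresponding integral is therefore taken over some $(Y\cap H)(s't)$, and it tends to $0$ for almost every $\ell$. It is bounded by $C^{p-1}\|S\|$, so dominated convergence applies.
\end{proof}

\begin{proposition}\label{prop:deg}
Assume that $S$ is generic on $\PP^k$ and misses all algebraic sets of codimension $>p$. Then $\lambda(S,W)\leq\|S\|\deg W$ for every algebraic set $W$ of pure codimension $p$.
\end{proposition}
\begin{proof}
Let $\sigma$ be a system of degree $\delta$ with zero set $W$, which generates the ideal of $W$ at its generic points. Put $u=\log|\sigma|$ and $u_t=\max(u,-t)$. For $C\geq\delta$ let
$$L(\sigma):=C^p\|S\|-\int_{\PP^k\setminus W}(C\omega+dd^cu)^p\wedge S=\lim_{t\to\infty}\int_{\{u\leq1-t\}}(C\omega+dd^cu_t)^p\wedge S .$$
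This does not depend on $C$, by Lemma \ref{lem:hor}. We proceed in three steps, with $\epsilon>0$ small.

(a) \emph{We have $\lambda(S,W)=L(\sigma)$.} There are $s>0$ and a set $Y$ of codimension $>p$ such that $\{u\leq1-t\}\setminus Y(st)\subset W((1-\epsilon)t)$. Hence $L(\sigma)\leq\lambda(S,W)$. Conversely, let $\phi$ be $C\omega$-psh with $-t\leq\phi\leq0$, and consider $v=\max((1-\epsilon)\phi,u+K)$. It equals $u+K$ on $\{u>1-K\}$, and it equals $(1-\epsilon)\phi$ near $W(t)$ for large $t$. The total mass of $(C\omega+dd^cv)^p\wedge S$ is $C^p\|S\|$. Letting $t\to\infty$ and then $K\to\infty$ gives $(1-\epsilon)^p\lambda(S,W)\leq L(\sigma)$.

(b) \emph{We have $L(\sigma)\geq\|S\|\deg W$.} By King's formula, $(\delta\omega+dd^cu)^p$ extends by zero to a positive closed current of mass $\delta^p-\deg W$. Regularise it using automorphisms of $\PP^k$, and apply Fatou's lemma.

(c) \emph{If $W,W'$ have no common component, then $\lambda(S,W\cup W')\geq\lambda(S,W)+\lambda(S,W')$.} Define $u'$ for $W'$ as above, and test with $\max(u_t+u_t',-(1+\epsilon)t)$. Outside $(W\cap W')(st)$, for $s$ small, the sets $\{u\leq1-t\}$ and $\{u'\leq1-t\}$ are disjoint, and the test function equals $u_t+u'_t$ near them. Now argue as in the first half of (a).

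Finally, embed $W$ in a reduced complete intersection $W\cup W'$ of $p$ hypersurfaces of the same degree $\delta$. Its equations have $L=\delta^p\|S\|$. Therefore $\lambda(S,W)\leq(\delta^p-\deg W')\|S\|=\|S\|\deg W$.
\end{proof}

\subsection{A uniform bound}
The point of the next theorem is that the model is chosen before the equations.

\begin{theorem}\label{thm:aux}
Let $S$ be generic on $A$, and let $C,\eta,\epsilon>0$. There is a model $M\to A$ with the following property. Let $\sigma$ be a system of any degree $\delta$, and let $B\subsetneq M$ be an algebraic set such that $\{\sigma=0\}\setminus B$ has codimension $>p$ in $M$. Then for some $s>0$,
$$\limsup_{t\to\infty}\ \sup_\phi\int_{\{|\sigma|\leq e^{-\eta\delta t}\}\setminus B(st)}(C\omega+dd^c\phi)^p\wedge S_M\leq\epsilon,$$
where $\phi$ runs over the smooth $C\omega$-psh functions on $M$ with $\osc\phi\leq t$.
\end{theorem}

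We need the following count. Let $a=\dim A$, and let $H$ be the hyperplane class. A $\Q$-divisor $Q$ on a model is \emph{admissible} if it is semiample and $H-Q$ is $\Q$-linearly equivalent to an effective divisor. In this case $H^jQ^{a-j}\leq H^a$ for all $j$.

\begin{lemma}\label{lem:siegel}
Let $Q$ be admissible on a model $M$, and let $\sigma,B$ be as above. Choose a model $M'\to M$ on which $\sigma$ generates the ideal of a divisor $F$. Let $F_0$ be the part of $F$ whose components do not lie over $B$. Then for every rational $\theta>0$,
$$\vol(Q-\theta\delta^{-1}F_0)\geq Q^a-2^aH^a\theta^{p+1}.$$
\end{lemma}
\begin{proof}
Let $s_0,\dots,s_p$ be general linear combinations of the entries of $\sigma$. They form a regular sequence at each of their common zeros off $B$. Take general forms $s'_i$ of degree $\delta$, and let $I_z=(s_0+zs_0',\dots,s_p+zs'_p)$ for $z\in\C$. For general $z$, this ideal defines a submanifold $Z_z\subset M$ of codimension $p+1$, possibly empty, and $I_z^j/I_z^{j+1}$ is a sum of $\binom{j+p}{p}$ copies of $\mathcal O_{Z_z}(-j\delta H)$.

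Let $D$ be large and divisible, and let $b=\theta D/\delta$. For very general $z$, the sections of $DQ$ lying in $I_z^b$ form a subspace of codimension at most
$$\binom{b+p}{p+1}h^0(Z_z,DQ)\leq\Big(\binom a{p+1}\theta^{p+1}H^a+o(1)\Big)\frac{D^a}{a!}.$$
Take a limit of these subspaces as $z\to0$. Off $B$, the family $\mathcal O/I_z^b$ is flat at $z=0$, since it is defined by a power of a relative regular sequence. The limit sections therefore lie in $I_0^b$ off $B$, and so they vanish on $bF_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
By scaling we can assume $C=1$. For an admissible $Q$ on a model $M$, choose a smooth semipositive form $\omega_Q\in c_1(Q)$ and set
$$m(Q):=\int(\omega+\omega_Q)^p\wedge S_M\geq0,\qquad\Lambda:=2^{p+1}\|S\|+2.$$
Fix a small $\theta>0$ with $\theta/\eta$ rational. Choose $(M,Q)$ so that $m(Q)-\Lambda Q^a$ is within $\theta^{p+1}$ of its infimum over all models and all admissible divisors. Comparison with $Q=H$ shows that $Q^a\geq H^a-1/2\geq1/2$. We claim that this $M$ works.

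Let $\sigma$ and $B$ be given. Below, the constants $C_i$ depend only on $S$, $A$ and $\eta$. By Lemma \ref{lem:siegel}, the divisor $Q-3\theta(\eta\delta)^{-1}F_0$ is big. Fujita's theorem \cite[11.4.4]{Laz} writes a big divisor, on a higher model, as the sum of an effective $\Q$-divisor and a semiample one of almost the same volume. We obtain on a model $M''$ a decomposition $Q\sim_\Q Q'+E$, with $Q'$ admissible and
$$E\geq3\theta(\eta\delta)^{-1}F_0,\qquad Q'^a\geq Q^a-C_1\theta^{p+1}.$$
By the choice of $Q$,
\begin{equation}\label{eq:drop}
m(Q)-m(Q')\leq C_2\theta^{p+1}.
\end{equation}

Let $u$ satisfy $\omega_Q+dd^cu=\omega_{Q'}+[E]$. As $F-F_0$ lies over $B$, there is a constant $K$ with
$$u\leq3\theta(\eta\delta)^{-1}\log|\sigma|-K\log\dist(\cdot,B)+K.$$
Put $s=\theta/K$. Then $u\leq-2\theta t+K$ on the domain of integration $U_t$ in the statement. Normalise $\phi$ by $-t\leq\phi\leq0$, and consider the smooth function $v=\max(\theta\phi,u+K')$. The positive measure $(\omega+\omega_Q+dd^cv)^p\wedge S_{M''}$ has mass $m(Q)$. On $\{u>1-K'\}$ it equals $(\omega+\omega_{Q'})^p\wedge S_{M''}$. For large $t$ we have $v=\theta\phi$ near $U_t$, so there it dominates $\theta^p(\omega+dd^c\phi)^p\wedge S_{M''}$.

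Let $t\to\infty$ and then $K'\to\infty$. Since $S_{M''}$ has no mass on $E$, the upper limit in the statement is at most $\theta^{-p}(m(Q)-m(Q'))$. By \eqref{eq:drop} this is at most $C_2\theta$, which is less than $\epsilon$ if $\theta$ was chosen small enough.
\end{proof}

\section{Invariant Currents}
We call a positive closed current $\tau$ of bidimension $(p,p)$ on $\PP^k$ \emph{invariant} if $f_*\tau=d^p\tau$. The operator $d^{-p}f_*$ preserves mass, and sends a current generic on $A$ to a current generic on $f(A)$. The masses of the pieces of $\tau$ thus form a finite invariant measure on a countable set of subvarieties. Consequently, \emph{each piece of $\tau$ lives on a periodic subvariety, and is invariant under an iterate of $f$.}

A \emph{backward orbit} is a sequence of subvarieties, possibly points, with $f(Y_{m+1})=Y_m$. The following recurrence property is well known; compare \cite{Gig}.

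\begin{lemma}\label{lem:rec}
Let $(Y_m)$ be a backward orbit and $B$ an algebraic set. If $Y_m\subset B$ for a set of $m$ of positive upper density, then $B$ contains a periodic subvariety whose cycle contains every $Y_m$.
\end{lemma}
\begin{proof}
Choose a minimal algebraic set $A\subset B$ satisfying the same hypothesis. It is irreducible. For some $j\geq1$, the set of $m$ with $Y_m\cup Y_{m+j}\subset A$ has positive upper density, and for these $m$ we have $Y_{m+j}\subset A\cap f^{-j}(A)$. By minimality $A\subset f^{-j}(A)$, so $f^j(A)=A$. The cycle of $A$ contains infinitely many $Y_m$, hence all of them.
\end{proof}

\begin{theorem}\label{thm:inv}
Let $\tau$ be an invariant current, generic on $A$. Let $Y\subset A$ be an algebraic set with $\dim Y<\dim A-p$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\dim(Y\cap A')\leq\dim A'-p$ for every periodic subvariety $A'$ meeting $Y$;
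\item[(b)] $\kappa_m=o(d^m)$.
\end{itemize}
Then $\tau$ misses $Y$.
\end{theorem}
\begin{proof}
Otherwise, we can assume that $Y$ is minimal among the sets which are not missed. It is then irreducible, of dimension $q$ say. There are $t_l\to\infty$ and smooth $C\omega$-psh functions $\phi_l$, with $\osc\phi_l\leq t_l$, such that the mass of $(C\omega+dd^c\phi_l)^p\wedge\tau$ on $Y(t_l)$ tends to some $c>0$. Write
$$d^{-m}(f^m)^*(C\omega+dd^c\phi_l)=C\omega+dd^c\phi_{m,l},$$
so that $\osc\phi_{m,l}\leq2d^{-m}t_l$ for large $l$. Let $\mu_{m,l}$ be the restriction of $(C\omega+dd^c\phi_{m,l})^p\wedge\tau$ to $f^{-m}(Y(t_l))$. By invariance, $f_*\mu_{m+1,l}=\mu_{m,l}$.

Fix $m$. If $Y''$ is algebraic and nowhere dense in $f^{-m}(Y)$, then $\tau$ misses $f^m(Y'')$, so $\mu_{m,l}(Y''(st_l))\to0$ for all $s>0$. This applies to the intersections of distinct components of $f^{-m}(Y)$. After a diagonal extraction, each component $Y'$ therefore has a weight $w(Y')=\lim_l\mu_{m,l}(Y'(st_l))$, independent of small $s>0$. The weights at each level add up to $c$ and are compatible with $f$, so they define a measure on the backward orbits of $Y$. For an algebraic set $B$, let $w_m(B)$ be the total weight of the components of $f^{-m}(Y)$ contained in $B$. Then $\limsup_l\mu_{m,l}(B(st_l))\leq w_m(B)$ for all $s>0$.

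Let $\sigma$ be a system of degree $e$ defining $Y$. Its pull-back by $f^m$ has degree $ed^m$, and has norm $O(e^{-t_l})$ on the support of $\mu_{m,l}$. Let $\psi:M\to A$ be the model given by Theorem \ref{thm:aux} for $\eta=1/(3e)$ and $\epsilon=c/2$, and put
$$B:=\{x\in A:\dim\psi^{-1}(x)\geq\dim A-q-p\}.$$
As $\dim A-q-p\geq1$, the set $\psi^{-1}(B)$ is proper in $M$, so $\dim B\leq q+p-1$. Off $\psi^{-1}(B)$, the preimage of $f^{-m}(Y)$ in $M$ has codimension $>p$. Theorem \ref{thm:aux}, with $t=2d^{-m}t_l$, yields
\begin{equation}\label{eq:weight}
w_m(B)\geq c/2\quad\text{for every }m.
\end{equation}

Assume (a). By \eqref{eq:weight} and Fatou's lemma, some backward orbit of $Y$ lies in $B$ with positive upper density. By Lemma \ref{lem:rec}, $Y$ lies in a periodic subvariety of dimension at most $q+p-1$. This contradicts (a).

Assume (b). Let $P$ be a homogeneous polynomial vanishing on $B$ but not on $A$, with $|P|\leq1$. Put $b_l=\max(\log|P|,-t_l)$. Integration by parts gives
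$$\int|b_l|\,d\mu_{m,l}\leq C^p\int|b_l|\,\omega^p\wedge\tau+C'\osc\phi_{m,l}\leq o(t_l)+2C'd^{-m}t_l,$$
with $C'$ independent of $m$. We used here that $\tau$ has no mass on $\{P=0\}$. On the other hand, the scheme $f^{-m}(Y)$ has multiplicity at most $\kappa_m$ along each component $Y'$. Up to a negligible mass, the weight of $Y'$ is thus carried by $Y'(t_l/2\kappa_m)$. If $Y'\subset B$, then $|b_l|\geq t_l/3\kappa_m$ on this set. Hence $w_m(B)\leq6C'\kappa_md^{-m}$, which contradicts \eqref{eq:weight}.
\end{proof}

For $f$ as in Theorem \ref{thm:A}, every invariant current is generic on $\PP^k$, and (b) holds because $\kappa_m$ is submultiplicative. This proves Theorem \ref{thm:C}.

\section{Slicing and Inverse Branches}

\subsection{Reductions and Gauss lifts}\label{sec:red}
A bounded sequence of non-negative numbers tends to $0$ outside a set of density zero if and only if its Ces\`aro means tend to $0$. By separability, it is enough to prove that the absolute error in \eqref{eq:main}, on each test form, has Ces\`aro means tending to $0$.

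We can also assume that $\dim X=p$. Indeed, for almost every linear subspace $L$ of codimension $\dim X-p$, the slice of $(f^n)^*[V]\bullet[X]$ by $L$ is $(f^n)^*[V]\bullet[X\cap L]$. Every test form is a finite sum of forms $\varphi\int[L]\,d\nu(L)$, with $\varphi$ a smooth function and $\nu$ a smooth measure. Dominated convergence gives the reduction.

From now on $\dim X=p$. Let $\tX\to X$ be a model, and let $f_n:\tX\to\PP^k$ be the map induced by $f^n$. Set
$$D_n:=d^{pn}\deg X,\qquad S_n:=D_n^{-1}(f_n)_*[\tX],\qquad\mu:=(\deg X)^{-1}\,T^p\wedge[X].$$
A smooth closed $(p,p)$-form $\Omega$ of class $c\{\omega^p\}$ can be written $c\,\omega^p+dd^cU$ with $U$ smooth. It follows that
\begin{equation}\label{eq:smooth}
D_n^{-1}(f^n)^*\Omega\wedge[X]\lto c\mu.
\end{equation}

Let $\pi:G\to\PP^k$ be the bundle of tangent $p$-planes $(x,P)$. We view $G$ inside the product of $\PP^k$ with the Grassmannian of projective $p$-planes, embedded by $\mathcal O(1,1)$. The tangent planes of $f^n(X)$ define a lift $\wh S_n$ of $S_n$ to $G$. Their Pl\"ucker coordinates are sections of $K_{\tX}\otimes f_n^*\mathcal O(p+1)$, so the $\wh S_n$ have bounded mass.

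It suffices to work along a sequence $N_j\to\infty$ for which $N_j^{-1}\sum_{n<N_j}\wh S_n$ converges, to $\wh\tau$ say. We write
$$\Av(a_n):=\limsup_j\frac1{N_j}\sum_{n<N_j}a_n.$$
The current $\tau=\pi_*\wh\tau$ is invariant and has mass $1$. For a continuous $(p,p)$-form $\Omega$ on $\PP^k$, we have
\begin{equation}\label{eq:hol}
\wh\tau\wedge\pi^*\Omega=\frac{\Omega|_P}{\omega^p|_P}\;\wh\tau\wedge\pi^*\omega^p,
\end{equation}
since this holds for each $\wh S_n$. The same identity holds for the pieces $\wh\tau_i$ of $\wh\tau$. We denote by $\wh A_i$ the subvariety on which $\wh\tau_i$ is generic, and put $\tau_i=\pi_*\wh\tau_i$. The pieces with $\tau_i=0$ will play no role, and we discard them.

\subsection{Deformations}
We consider two kinds of families $(Z_c)$ of subschemes of $\PP^k$, where $c$ is near $0$ in $\C^N$ and $Z=Z_0$ has codimension $p$:
\begin{itemize}
\item[(I)] $Z$ is a smooth subvariety and $Z_c=\exp(c)Z$, with $c\in\mathrm{End}(\C^{k+1})$;
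\item[(II)] $Z_c=\{\sigma+c=0\}$, with $\sigma,c\in H^0(\mathcal O(e))^{\oplus p}$.
\end{itemize}
In both cases $\sigma$ denotes a system of degree $e$ defining the scheme $Z$. The family contains all the translates of $Z$ by automorphisms close to the identity. Locally on $\PP^k$, for a suitable splitting $c=(c',c'')\in\C^p\times\C^{N-p}$, the relation $x\in Z_c$ reads $c'=h(x,c'')$, where $h(\cdot,0)$ generates the ideal of $Z$.

We always write $r=e^{-t}$. Let $\Theta_t$ be the mean of $[Z_c]$ over the ball $\B_r\subset\C^N$. It is a continuous positive closed form of mass $\deg Z$, supported in a tube $\mathcal N_t=\{|\sigma|\leq Cr\}$. Put
$$\alpha:=\sum_ji\nabla\sigma_j\wedge\overline{\nabla\sigma_j},\qquad\Omega_t:=C\omega+\tfrac12dd^c\log(|\sigma|^2+\varrho^2),\qquad\varrho^2:=r^2/N,$$
with $C$ large. The potential of $\Omega_t$ has oscillation $t+O(1)$.

The incidence manifold $I_n=\{(x,c):f_n(x)\in Z_c\}$ is submersive over $\tX$. Its projection $q_n$ to the parameter space is proper, of degree $D_n\deg Z$. For a positive closed $(1,1)$-current $R$ on the parameter space, we denote by $\nu(R,r)$ its Lelong ratio on $\B_r$. It increases with $r$, and is the mean mass of $R$ on the linear discs of radius $r$ centred at $0$.

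\begin{lemma}\label{lem:theta}
The following hold for large $t$, where inequalities between $(p,p)$-forms are understood on each $p$-plane.
\begin{itemize}
\item[(a)] On $\mathcal N_t$ we have $\Theta_t\leq C(\omega+r^{-2}\alpha)^p$ and $\omega+r^{-2}\alpha\leq C\Omega_t$.
\item[(b)] In case (II), $\Theta_t\leq C_p\Omega_t^p$, where $C_p$ depends only on $p$.
\item[(c)] If $\Gamma$ is a positive closed $(1,1)$-current on $\tX$, pulled back to $I_n$, then
$$\nu((q_n)_*\Gamma,r)\leq C\int_{f_n^{-1}(\mathcal N_t)}\Gamma\wedge f_n^*\Omega_t^{p-1}.$$
\end{itemize}
\end{lemma}
\begin{proof}
A direct computation gives $\Omega_t\geq C'\omega+c_0\varrho^2(|\sigma|^2+\varrho^2)^{-2}\alpha$, where $c_0>0$ is absolute and $C'$ is as large as we wish. On the incidence relation, for $|c|<r$, we have
$$dd^c|c'|^2\leq C(dd^c|c''|^2+\alpha+r^2\omega).$$
Integrating in $c''$ gives (a) and (c).

For (b), use the invariant norm for which evaluation at a point is an orthogonal projection onto $\C^p$. If $c$ is uniform in $\B_r$, the density of $c(x)$ at $z$ is at most $N^pr^{-2p}(1-|z|^2/r^2)_+^{N-p}\leq\varrho^{-2p}e^{-|z|^2/2\varrho^2}$. The same integration gives $\Theta_t\leq C_pe^{-|\sigma|^2/2\varrho^2}(\varrho^{-2}\alpha+C\omega)^p$, and we compare with the lower bound for $\Omega_t$.
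\end{proof}

\subsection{Tangencies control the defect}
Let $W$ be a union of irreducible components of $Z$, with its reduced structure. Consider the points $x\in X_{\rm reg}\cap f^{-n}(W)$ at which $f^n|_X$ is transverse to the scheme $Z$. Let $\mu_n(W)$ be their counting measure divided by $D_n$. We define the \emph{defect}
$$\beta(W):=\sup_\varphi\ \Av\Big(\deg W\int\varphi\,d\mu-\int\varphi\,d\mu_n(W)\Big)^+,$$
where $\varphi:X\to[0,1]$ is continuous. For $m\geq0$, we introduce the measures
$$\mu_{m,t}:=d^{-pm}\,\tau\wedge(f^m)^*\Theta_t,\qquad\wh\mu_{m,t}:=d^{-pm}\,\wh\tau\wedge\pi^*(f^m)^*\Theta_t .$$
They have mass $\deg Z$, and $f_*\mu_{m+1,t}=\mu_{m,t}$. Finally, we define on $G$
$$J_m(x,P):=\big\|\textstyle\bigwedge^p\nabla(\sigma\circ f^m)|_P\big\|,\qquad\cT_m:=\{\sigma\circ f^m=0,\ J_m=0\}.$$

\begin{proposition}\label{prop:defect}
Assume that $\tau$ misses $Z\cap H$ for almost every hyperplane $H$. Then for all $m\geq0$ and $0<\eta<1/2$,
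$$\beta(W)\leq C_p\Big(\eta\deg Z+\liminf_{t\to\infty}\wh\mu_{m,t}\{J_m\leq e^{-\eta t}\}\Big)+Cd^{-m},$$
where $C_p$ depends only on $p$, and $C$ is independent of $m$ and $\eta$.
\end{proposition}
\begin{proof}
We first bound the branch divisor of $q_n$, then construct inverse branches, and finally count them.

\emph{Step 1.} Let $R_n$ be the ramification divisor of $q_n$, and let $\Delta_n=D_n^{-1}(q_n)_*[R_n]$. The divisor $R_n$ is defined by the Jacobian of $h(f_n(x),c'')$ with respect to $x$. This Jacobian is a section of $K_{\tX}\otimes\mathcal L$, where $\mathcal L$ is the pull-back of the determinant of the normal bundle of the total space of the family. For $n\geq m$, let $J$ be its norm divided by $\|\bigwedge^pdf_{n-m}\|$. The function $J$ is bounded above independently of $n$. The denominator is the norm of the Pl\"ucker coordinates of Section \ref{sec:red}, so
$$dd^c\log J\geq[R_n]-C(f_n^*\omega+dd^c|c|^2)-\Gamma_{n-m},$$
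where $\Gamma_{n-m}$ is a positive closed current in the class of $K_{\tX}\otimes f_{n-m}^*\mathcal O(p+1)$.

Push this inequality forward by $D_n^{-1}(q_n)_*$. By Lemma \ref{lem:theta}(c), the term $\Gamma_{n-m}$ has Lelong ratio at most $Cd^{-m}$. By Lemmas \ref{lem:theta}(c) and \ref{lem:hor}, the averaged Lelong ratio of the middle term tends to $0$ with the radius. Let $M_n(t)$ be the mean of $D_n^{-1}(q_n)_*\log J$ on $\B_r$. Jensen's formula between the radii $r$ and $\sqrt r$ gives, as $t\to\infty$,
\begin{equation}\label{eq:jensen}
\Av\nu(\Delta_n,r/2)\leq\frac4t\Av(-M_n(t))+Cd^{-m}+o(1).
\end{equation}

We have $-M_n(t)=\int\log(1/J)\,d\rho$, where $\rho$ is $D_n^{-1}$ times the pull-back to $I_n$ of the uniform probability measure on $\B_r$. In the coordinates $(x,c'')$ the density of $\rho$ contains the factor $J^2$. Hence $\int J^{-2}d\rho=O(r^{-2p})$, uniformly in $n$. Moreover,
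$$\log(1/J)\leq2\eta t+(p+1)t\,\mathbf 1_{\{J\leq e^{-2\eta t}\}}+r^{2p+2}J^{-2}.$$
If $|c|<r$, $J\leq e^{-2\eta t}$ and $t$ is large, then $J_m\leq e^{-\eta t}$ at the corresponding tangent plane of $f^{n-m}(X)$. Since this last condition is closed, we get
$$\Av(-M_n(t))\leq2\eta t\deg Z+(p+1)t\,\wh\mu_{m,t}\{J_m\leq e^{-\eta t}\}+O(1).$$
In view of \eqref{eq:jensen}, it remains to show that $\beta(W)\leq8\Av\nu(\Delta_n,r)$ for each small $r$.

\emph{Step 2.} Put $\nu_n=\nu(\Delta_n,r)$. Choose a regular value $c_n$ of $q_n$ so close to $0$ that the Lelong ratio of $\Delta_n$ on $\B(c_n,r/2)$ is at most $2\nu_n$. There are $D_n\deg Z$ germs of sections of $q_n$ at $c_n$.

Over a general line through $c_n$, the map $q_n$ is a branched covering of smooth curves. Over the disc of radius $r/2$, the number of germs which do not extend is at most twice the number of ramification points, counted with multiplicity. By Lemma \ref{lem:theta}(c), the total area in $\tX$ of these curves is on average $O(d^{-n}D_n)$. Crofton's formula and Markov's inequality now show that all but $(8\nu_n+o(1))D_n$ germs extend, with area at most $d^{-n/2}$, along half of the lines.

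We use two classical facts. First, if a holomorphic disc in a projective manifold has area $a$, the image of the disc of half the radius has diameter $O(\sqrt a)$ \cite{BrD}. Second, suppose that a holomorphic germ on $\C^N$ extends, with modulus at most $1$, to the discs of radius $r$ in half of the lines through its centre. Then it extends, with modulus at most $2$, to the ball of radius $\lambda r$, where $\lambda>0$ depends only on $N$ \cite{SW}; see also \cite[\S1.4]{DS10}.

Thus at least $(\deg Z-8\nu_n-o(1))D_n$ germs extend to sections $c\mapsto(\gamma(c),c)$ over a fixed ball $\B_{r'}$, and the diameters of the sets $\gamma(\B_{r'})$ tend to $0$ uniformly.

\emph{Step 3.} The map $q_n$ is a local biholomorphism along these sections. They are therefore disjoint, and $f_n$ is transverse to the scheme $Z_c$ at $\gamma(c)$. Let $g$ run over a small connected neighbourhood of the identity in $\mathrm{GL}_{k+1}$, and write $gZ=Z_{c(g)}$. The point $g^{-1}f_n(\gamma(c(g)))$ moves continuously in the smooth locus of $Z$, so it stays on one component. We say that $\gamma$ belongs to that component.

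Apply \eqref{eq:smooth} to a smooth average of the currents $[gW]$. For every continuous $\varphi\geq0$ on $X$, we obtain
$$D_n^{-1}\sum_{\gamma\text{ belonging to }W}\varphi(\gamma(0))\leq\deg W\int\varphi\,d\mu+o(1).$$
Use this for $W$ with the function $1-\varphi$, and for the other components with the function $1$. Subtracting from the total number of sections gives
$$D_n^{-1}\sum_{\gamma\text{ belonging to }W}\varphi(\gamma(0))\geq\deg W\int\varphi\,d\mu-8\nu_n-o(1).$$
If $\varphi$ is supported in $X_{\rm reg}$, the left-hand side is at most $\int\varphi\,d\mu_n(W)$. Such functions suffice, because $\mu$ has no mass on $X_{\rm sing}$.
\end{proof}

We now apply Theorem \ref{thm:aux} on the Grassmann bundle.

\begin{lemma}\label{lem:gauss}
Given $\eta,\epsilon>0$, there are finitely many pieces $\wh\tau_i$, and models $M_i\to\wh A_i$, with the following property. Let $\wh\mu^i_{m,t}$ be the lift to $M_i$ of the part of $\wh\mu_{m,t}$ coming from $\wh\tau_i$. For any $m$, let $B_i\subsetneq M_i$ be algebraic sets off which the preimage of $\cT_m$ has codimension $>p$. Then for some $s>0$ and all large $t$,
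$$\wh\mu_{m,t}\{J_m\leq e^{-\eta t}\}\leq\epsilon+\sum_i\wh\mu^i_{m,t}(B_i(st)).$$
\end{lemma}
\begin{proof}
The mass of $\wh\mu^i_{m,t}$ is $\|\tau_i\|\deg Z$, so we can neglect all but finitely many pieces. By Lemma \ref{lem:theta}(a) and \eqref{eq:hol}, this measure is dominated by $(C\omega_G+dd^c\phi)^p\wedge\wh\tau_i$, where $\osc\phi\leq Cd^{-m}t$ for large $t$. Here $\omega_G$ is the Fubini--Study form on $G$, and $C$ is independent of $m$.

Lift $f$ to $\C^{k+1}$. The set $\cT_m$ is defined by the polynomials $\sigma_j\circ f^m$, together with the restrictions of the forms $dz_l\wedge d(\sigma_{j_1}\circ f^m)\wedge\dots\wedge d(\sigma_{j_p}\circ f^m)$ to the $(p+1)$-plane over $P$. Multiplying by monomials, we get a system of degree $(p+1)ed^m$ on $G$. For large $t$, its norm is at most $e^{-\eta t/2}$ on the part of the support where $J_m\leq e^{-\eta t}$. So Theorem \ref{thm:aux} applies, with $Cd^{-m}t$ in place of $t$ and with parameters independent of $m$.
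\end{proof}

We denote by $\psi_i:M_i\to\PP^k$ the natural maps.

\section{Equidistribution of Intersections}
For general $Z$, one expects $\cT_m$ to have codimension $p+1$ in $M_i$. It remains to deal with the components on which this fails, and in particular with those along which all the planes are tangent to $f^{-m}(Z)$.

\subsection{Dynamically transverse varieties}\label{sec:B}
\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the family (I) with $Z=V$. By B\'ezout's theorem, the measures on the left of \eqref{eq:main} have mass at most $\deg V\deg X$. It therefore suffices to show that $\beta(V)=0$.

Each $f^{-m}(V)$ meets the periodic subvarieties properly. Applying Theorem \ref{thm:inv}(a) to the pieces of $\tau$, we see that $\tau$ misses $f^{-m}(V)\cap H$ for almost every $H$. In particular, Proposition \ref{prop:defect} applies.

Fix $\eta,\epsilon$, and take the models of Lemma \ref{lem:gauss}. Let $t\to\infty$ along a sequence for which $\mu_{m,t}\to\nu_m$ and $\wh\mu^i_{m,t}\to\nu^i_m$ for all $m$ and $i$. The measure $\nu_m$ is carried by $f^{-m}(V)$, it dominates $(\psi_i)_*\nu^i_m$, and $f_*\nu_{m+1}=\nu_m$. Let $E^i_m\subset M_i$ be the algebraic set where $f^m\circ\psi_i$ is not transverse to $V$.

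\smallskip\noindent
{\bf Claim 1.} There are arbitrarily large $m$ with $\sum_i\nu^i_m(E^i_m)\leq\epsilon$.

\smallskip
The $\nu_m$ define a finite measure on the backward orbits $(x_m)$ of points of $V$. By dominated convergence, it is enough to show that for each orbit, the set of $m$ with $x_m\in\psi_i(E_m^i)$ has density zero. Choose a cycle $\mathcal A$ of periodic subvarieties containing the orbit, of minimal dimension. Stratify $\psi_i^{-1}(\mathcal A)$ into smooth varieties. By generic smoothness, there is a dense Zariski open set $\mathcal A^0\subset\mathcal A_{\rm reg}$ such that, at every point over $\mathcal A^0$, the image of $d\psi_i$ contains the tangent space of $\mathcal A$. Dynamical transversality gives $\mathcal A^0\cap\psi_i(E^i_m)=\varnothing$ for all $m$. By Lemma \ref{lem:rec} and minimality, $x_m\in\mathcal A^0$ for a set of $m$ of density one. This proves the claim.

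\smallskip
Off $E^i_m$, the preimage of $V$ under $f^m\circ\psi_i$ is a submanifold of codimension $p$. Let $F^i_m$ be the union of its components on which $J_m$ vanishes identically.

\smallskip\noindent
{\bf Claim 2.} We have $\nu^i_m(F^i_m)=0$.

\smallskip
The smallest singular value of $\nabla(\sigma\circ f^m)|_P$ is a Lipschitz function on $M_i$ which vanishes on $F^i_m$. By transversality it is $O(|\sigma\circ f^m|)$ near each point of $F^i_m$. So it is $O(r)$ on the nearby part of the support of $\wh\mu^i_{m,t}$. On these planes $P$, one eigenvalue of $\omega+r^{-2}(f^m)^*\alpha$ with respect to $\omega$ stays bounded. Lemma \ref{lem:theta}(a) gives
$$(f^m)^*\Theta_t\leq C\,\omega\wedge\big(\omega+(f^m)^*\Omega_t\big)^{p-1}\quad\text{on }P.$$
The claim follows from \eqref{eq:hol} and Lemma \ref{lem:hor}, applied to $\tau$ and $f^{-m}(V)$.

\smallskip
Now apply Lemma \ref{lem:gauss} with $B_i=E^i_m\cup F^i_m$, and with $m$ as in Claim 1. Proposition \ref{prop:defect} gives $\beta(V)\leq C_p(\eta\deg V+2\epsilon)+Cd^{-m}$. We let $m\to\infty$, and then $\eta,\epsilon\to0$.
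\end{proof}

\subsection{Arbitrary pairs of varieties}\label{sec:A}
Assume now that $f$ is as in Theorem \ref{thm:A}. Then $\tau$ is generic on $\PP^k$, so every $\psi_i$ is surjective. By Theorem \ref{thm:C}, $\tau$ misses all algebraic sets of codimension $>p$. Along a proper totally invariant algebraic set, the local degree of $f^m$ would be at least $d^m$, so there is no such set. Hence \eqref{eq:DS} holds for every subvariety of codimension $p$, by \cite{Eq26}. For very general $f$, this is already in \cite[\S5.4]{DS09}.

\begin{lemma}\label{lem:conn}
The general fibre of $\psi_i$ is connected.
\end{lemma}
\begin{proof}
Off the critical values, $df$ induces a finite covering $\wh f$ between open subsets of $G$, and there $\wh f_*\wh\tau=d^p\wh\tau$. The weights $\|\tau_i\|$ thus form a finite $\wh f$-invariant measure on the set of the $\wh A_i$. So $\wh f^j(\wh A_i)=\wh A_i$ for some $j\geq1$.

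For general $x$, the linear isomorphism $df^j_x$ then matches the irreducible components of the fibres of $\wh A_i$ over $x$ and over $f^j(x)$. The finite part of the Stein factorisation of $\psi_i$ is therefore generically isomorphic to its pull-back by $f^j$. Its branch divisor $D$ satisfies $D\subset f^{-j}(D)$. As there is no periodic hypersurface, $D$ is empty, and the covering is trivial because $\PP^k$ is simply connected.
\end{proof}

Let $U_i\subset\PP^k$ be a dense Zariski open set over which $\psi_i$ is a submersion with connected fibres. We call a subvariety $W$ of codimension $p$ \emph{$i$-tangent} if it meets $U_i$ and, for $y\in W_{\rm reg}\cap U_i$, no plane of $\wh A_i$ over $y$ is transverse to $W$.

\begin{lemma}\label{lem:tangent}
Let $Z$ have pure codimension $p$, and let $W_m$ be the union of the $i$-tangent components of $f^{-m}(Z)$. Then $\deg W_m=o(d^{pm})$.
\end{lemma}
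\begin{proof}
Let $\Xi_r$ be the average of the integration currents on the graphs of $\exp(r\xi)$, where $\xi$ has a smooth compactly supported distribution on $\mathrm{End}(\C^{k+1})$. This is a smooth form on $\PP^k\times\PP^k$, and
$$\int\Xi_r\wedge(\tau_i\otimes[W_m])=\|\tau_i\|\deg W_m.$$
By \eqref{eq:DS}, every cluster value of $d^{-pm}[W_m]$ is at most $\deg(Z)\,T^p$. We split the integral using a cut-off function $\chi(x)$ with compact support in $U_i$. We then let $m\to\infty$, and afterwards $r\to0$.

After division by $d^{pm}$, the part with $1-\chi$ contributes at most $\deg Z\int(1-\chi)\,T^p\wedge\tau_i$, since $T$ has continuous potentials. This can be made arbitrarily small, because $T^p\wedge\tau_i$, like $\tau_i$, has no mass on proper subvarieties.

For the other part we can work in a chart, with coordinates $x$ and $z=(y-x)/r$. The form $\Xi_r$ is supported where $z$ is bounded, and is at most $C\Pi^k$, where $\Pi=dd^c(|x|^2+|z|^2)$. Let $P$ be a plane of $\wh A_i$ over $x$, and let $y$ be a smooth point of $W_m$ at distance $O(r)$ from $x$. As $\psi_i$ is a proper submersion over $U_i$, the plane $P$ is within $O(r)$ of a plane of $\wh A_i$ over $y$. So there are $u\in P$ and $v\in T_yW_m$ with $|u|=1$ and $|u-v|=O(r)$, uniformly in $m$. Consequently $\Pi^k\leq C\,dd^c|x|^2\wedge\Pi^{k-1}$ on $P\times T_yW_m$.

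By \eqref{eq:hol}, the contribution of this part as $m\to\infty$ is at most
$$C\int\chi(x)\chi'(z)\,dd^c|x|^2\wedge\Pi^{k-1}\wedge\tau_i(x)\wedge\big(dd^cg(x+rz)\big)^p,$$
where $\chi'$ is a cut-off function and $g$ is a local potential of $T$. As $r\to0$, the function $g(x+rz)$ tends to $g(x)$ uniformly. The integral therefore tends to $0$, since $dd^c|x|^2\wedge\tau_i\wedge(dd^cg(x))^p$ vanishes for reasons of bidegree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We start with a remark on degrees. The set $f^{-m}(V)$ is defined by equations of degree $O(d^m)$. Intersecting a fixed hypersurface with $p-1$ general ones, we see that
\begin{equation}\label{eq:small}
\text{the components of $f^{-m}(V)$ in a fixed hypersurface have total degree $O(d^{(p-1)m})$.}
\end{equation}
The same holds for any algebraic set of pure codimension $p$ in place of $V$.

Fix a large integer $m_0$, and let $V_0$ be the reduced set $f^{-m_0}(V)$. Choose $p$ very general forms of large degree vanishing on $V_0$. They define a reduced complete intersection $Z\supset V_0$. Its other components lie in none of the hypersurfaces $f^j(\Crit f)$. We use the family (II), and let $W$ be any union of components of $V_0$.

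\smallskip\noindent
{\bf Claim.} We have $\beta(W)\leq C\,d^{(p-1)m_0}$, with $C$ independent of $m_0$ and $W$.

\smallskip
Let $\cW$ be a union of components of $f^{-j}(Z)$, along which this scheme has multiplicity at most $d^k$. For $s>0$, the part of the support of $\mu_{j,t}$ lying in $\cW(st)$ is contained in $\cW(t/2d^k)\cup Y(s't)$, for some $s'>0$ and some $Y$ of codimension $>p$. Lemma \ref{lem:theta}(b) and Proposition \ref{prop:deg} give
\begin{equation}\label{eq:flux}
\limsup_{t\to\infty}\mu_{j,t}(\cW(st))\leq C_0\,d^{-pj}\deg\cW,
\end{equation}
where $C_0$ depends only on $d$ and $k$.

Fix $\eta,\epsilon$, and take the models of Lemma \ref{lem:gauss}. We sort the components $W'$ of $f^{-m}(Z)$ into three classes.

(i) \emph{One of $W',f(W'),\dots,f^{m-1}(W')$ lies in $\Crit f$.} Let $j\geq1$ be minimal with $f^{m-j}(W')\subset\Crit f$. Along $f^{m-j}(W')$, the scheme $f^{-j}(Z)$ has multiplicity at most $d^k$. By the choice of $Z$, this subvariety is a component of $f^{-m_0-j}(V)$. Push $\mu_{m,t}$ forward to level $j$, and use \eqref{eq:small} and \eqref{eq:flux}. The neighbourhoods $W'(st)$ of all the components in this class carry, in the limit, a mass at most
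$$C\sum_{j\geq1}d^{-pj}d^{(p-1)(m_0+j)}\leq C\,d^{(p-1)m_0}.$$

(ii) \emph{$W'$ is not in (i), and for some $i$ it is $i$-tangent or disjoint from $U_i$.} These components are reduced. By \eqref{eq:small} and Lemma \ref{lem:tangent}, their total degree is $o(d^{pm})$. By \eqref{eq:flux}, the limiting mass near them tends to $0$ as $m\to\infty$.

(iii) \emph{The remaining components.} They are reduced, and $\psi_i^{-1}(W'\cap U_i)$ is irreducible of codimension $p$. It is not contained in the preimage of $\cT_m$. The set $W'\setminus U_i$ has codimension $>p$, so it is missed by $\tau$.

Let $B_i$ be the preimage under $\psi_i$ of the components in (i) and (ii), together with the sets $W'\setminus U_i$ from (iii). We apply Lemma \ref{lem:gauss} and Proposition \ref{prop:defect}, noting that $\sum_i(\psi_i)_*\wh\mu^i_{m,t}\leq\mu_{m,t}$. Letting $m\to\infty$, and then $\eta,\epsilon\to0$, proves the claim.

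\smallskip
To finish, write $(f^{m_0})^*[V]=\sum_{l=1}^{\kappa_{m_0}}[W_l]$, where $W_l$ is the union of the components of multiplicity at least $l$. Then
$$D_{n+m_0}^{-1}\,(f^{n+m_0})^*[V]\bullet[X]\geq d^{-pm_0}\sum_l\mu_n(W_l).$$
By the claim, for every continuous $\varphi:X\to[0,1]$,
$$\Av\Big(\deg V\int\varphi\,d\mu-D_n^{-1}\big\langle(f^n)^*[V]\bullet[X],\varphi\big\rangle\Big)^+\leq C\,\kappa_{m_0}d^{-m_0}.$$
The right-hand side tends to $0$ as $m_0\to\infty$. Applying this also to $1-\varphi$, and bounding the total mass by B\'ezout's theorem, we obtain the theorem.
\end{proof}

Let us end with an example in which exceptional times occur.

\begin{example}\label{ex}
Let $f[z_0:z_1:z_2]=[z_0^d:z_1^d:z_2^d]$. Choose algebraically independent numbers $a_0,a_1$ of modulus $1$, and let $V=\{a_0z_0+a_1z_1+z_2=0\}$. The periodic subvarieties are defined over $\overline\Q$, so $V$ is dynamically transverse. By Baire's theorem, there is $c$ on the unit circle such that
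$$0<|a_0+a_1c^{d^n}|<e^{-nd^n}$$
for infinitely many $n$. Let $X=\{z_1=cz_0\}$. The measure $T\wedge[X]$ is the Haar measure of the circle $|z_2|=|z_0|$. For these $n$, however, every point of $f^{-n}(V)\cap X$ satisfies $|z_2|<e^{-n}|z_0|$. So \eqref{eq:main} fails along the full sequence.
\end{example}

\end{document}
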